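# Critical Momentum of Polarons in a Dipolar Condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study an impurity moving through a dipolar condensate within the Fröhlich model, without expanding in the impurity-phonon coupling $\alpha$. We prove that a Čerenkov transition occurs at every $\alpha$. Beyond a finite momentum no stable polaron exists, the impurity Green's function stays finite at the bottom of the spectrum, and the ground-state energy grows exactly at the anisotropic speed of sound. The critical momentum exceeds its Landau value by at most a constant times $\alpha\ln(2+\alpha)$, uniformly in the ultraviolet cutoff. At weak coupling we determine it in every direction up to an error of order $\alpha^{3/2}$. In the nondipolar case this proves that the renormalized Bose polaron has a finite critical momentum, answering a question of Hinrichs and Lampart.

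## I. Introduction

A slow impurity crosses a Bose-Einstein condensate (BEC) without friction, carrying along a cloud of phonons with which it forms a polaron [1]. A fast impurity is expected to radiate phonons instead, and this regime is now being explored in strongly coupled mixtures [2]. Landau's argument fixes the velocity at which radiation becomes possible. It does not fix the momentum, because the cloud takes up part of that momentum. Nor does it exclude a cloud that absorbs arbitrarily large momentum while the polaron stays subsonic. In a dipolar BEC the question also depends on direction, since the critical velocity is anisotropic [3,4].

Kain and Ling [5] treated the dipolar polaron at the one-phonon level. They obtained its anisotropic mass, its axial and radial Čerenkov thresholds, and its spectral function. Their on-shell and Fermi liquid calculations give different thresholds, and they left the comparison to an all-coupling theory. Later studies of dipolar polarons addressed ground-state properties [6] and dynamics [7].

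More is known for nondipolar condensates. Variational calculations predict a finite critical momentum, above which the residue vanishes and the energy is linear [8,9]. Hinrichs and Lampart [10] proved, at every coupling, that the polaron is stable below the bare mass times the speed of sound. They left open whether it ever becomes unstable. In related models, supersonic mass shells have been excluded at weak coupling under regularity assumptions [11], and Schmidt [12] recently proved that the critical momentum is finite for optical phonons. The latter proof relies on a constant phonon energy and gives no quantitative bound.

In this paper we prove that the transition occurs in the model of Ref. [5], for every coupling, every mass ratio and every dipolar strength at which the condensate is stable. We also bound its location. To the best of our knowledge, these results are new even without dipoles. They rest on a bound on the momentum of the phonon cloud, obtained from a two-phonon estimate at long wavelengths and a cancellation between opposite momenta at short wavelengths.

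Section II introduces the model, and Sec. III bounds the cloud momentum. Section IV derives the transition, Eqs. (22), (27) and (31). Section V locates it at weak coupling, Eq. (36), and compares the result with the two approximations of Ref. [5]. The cutoff is removed in Sec. VI, and Sec. VII concludes.

## II. The Effective Hamiltonian and Impurity Green's Function

Consider one impurity of mass $m_F$ in a homogeneous condensate at zero temperature, with bosons of mass $m_B$ and dipoles along $z$. We use polaron units $\hbar=m_F=\xi_B=1$, where $\xi_B$ is the healing length. The parameters are the mass ratio $m=m_B/m_F$, the relative dipolar strength $0\le\varepsilon_{dd}<1$, and $\alpha=a_{BF}^2/(a_{BB}\xi_B)>0$, where $a_{BF}$ and $a_{BB}$ are the scattering lengths. The phonon energy is

$$\omega_{\mathbf q}=\sqrt{s(\mathbf q)^2+(q^2/2m)^2},\qquad s(\mathbf q)=|\mathsf c\,\mathbf q|, \tag{1}$$

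with $\mathsf c=\mathrm{diag}(c_\perp,c_\perp,c_\parallel)$, $c_\perp=\sqrt{1-\varepsilon_{dd}}/2m$ and $c_\parallel=\sqrt{1+2\varepsilon_{dd}}/2m$.

At total momentum $\mathbf p$, the Lee-Low-Pines transformation [13] brings the Hamiltonian of Ref. [5], up to a constant, to the form

$$H(\mathbf p)=\tfrac12(\mathbf p-\hat{\mathbf P})^2+\int d^3q\,\big[\omega_{\mathbf q}\beta^\dagger_{\mathbf q}\beta_{\mathbf q}-g_{\mathbf q}(\beta_{\mathbf q}+\beta^\dagger_{\mathbf q})\big]. \tag{2}$$

Here $\hat{\mathbf P}=\int d^3q\,\mathbf q\,\beta^\dagger_{\mathbf q}\beta_{\mathbf q}$ is the phonon momentum, the sign of $\beta_{\mathbf q}$ is chosen so that $g_{\mathbf q}\ge0$, and

$$g_{\mathbf q}^2=\frac{\alpha(1+1/m)^2}{32\pi^2}\,\frac{q^2}{2m\omega_{\mathbf q}}\,\Theta(\Lambda-q). \tag{3}$$

The cutoff $\Lambda\ge1$ is finite until Sec. VI. Constants $C$ depend only on $m$ and $\varepsilon_{dd}$, and never on $\alpha$, $\mathbf p$ or $\Lambda$. We write $X\lesssim Y$ for $X\le CY$. For example,

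$$\delta_{\mathbf q}\equiv\omega_{\mathbf q}-s(\mathbf q)\gtrsim\frac{q^3}{1+q},\qquad g_{\mathbf q}^2\lesssim\frac{\alpha q}{1+q}. \tag{4}$$

The velocities allowed by Landau's criterion form the ellipsoid $\mathcal E=\{\mathbf u:|\mathsf c^{-1}\mathbf u|\le1\}$ [3], whose semi-axes are the on-shell thresholds of Ref. [5]. Let $\bar{\mathbf u}(\mathbf p)$ be the point of $\mathcal E$ nearest to $\mathbf p$, and put

$$d(\mathbf p)=|\mathbf p-\bar{\mathbf u}(\mathbf p)|. \tag{5}$$

Since $\mathcal E$ is convex, the map $\bar{\mathbf u}$ does not increase distances.

One has $s(\mathbf q)=\max_{\mathbf u\in\mathcal E}\mathbf u\cdot\mathbf q$, with the maximum attained at the group velocity $\mathbf w_{\mathbf q}=\nabla s(\mathbf q)$. Expanding the square below shows that, for $\mathbf u\in\mathcal E$,

$$s(\mathbf q)-\mathbf u\cdot\mathbf q\ge\tfrac12s(\mathbf q)\,|\mathsf c^{-1}(\mathbf w_{\mathbf q}-\mathbf u)|^2\gtrsim q\,|\mathbf w_{\mathbf q}-\mathbf u|^2 . \tag{6}$$

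The map from the direction of $\mathbf q$ to $\mathbf w_{\mathbf q}\in\partial\mathcal E$ is a diffeomorphism. Hence, for any $\mathbf u$, the directions with $|\mathbf w_{\mathbf q}-\mathbf u|\le x$ fill a solid angle $\lesssim x^2$, and

$$\int\frac{d\Omega_{\mathbf q}}{(r^2+|\mathbf w_{\mathbf q}-\mathbf u|^2)^2}\lesssim\frac1{r^2}. \tag{7}$$

Let $E(\mathbf p)$ be the bottom of the spectrum of $H(\mathbf p)$. As in Ref. [10], we say that a *stable polaron* exists at $\mathbf p$ if $E(\mathbf p)$ is an eigenvalue. For $z<E(\mathbf p)$ define $R(\mathbf p,z)=[H(\mathbf p)-z]^{-1}$ and

$$G(\mathbf p,z)=\langle0|R(\mathbf p,z)|0\rangle=\int\frac{d\omega}{2\pi}\frac{A(\mathbf p,\omega)}{\omega-z}, \tag{8}$$

where $|0\rangle$ is the phonon vacuum and $A$ is the spectral function. The residue is $Z(\mathbf p)=\lim_{z\uparrow E(\mathbf p)}[E(\mathbf p)-z]\,G(\mathbf p,z)$.

We need four standard facts [14–16].

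First, $E(\mathbf p)-p^2/2$ is even, and it is concave because it is an infimum of affine functions. Since $\omega_{\mathbf q}$ and $g_{\mathbf q}$ are real and even, Gross's inequality $E(\mathbf p)\ge E(0)$ holds.

Second, adding a phonon in a narrow wave packet around $\mathbf q$ to a trial state gives $E(\mathbf p)\le E(\mathbf p-\mathbf q)+\omega_{\mathbf q}$. Using this $n$ times with $\mathbf q/n$ and letting $n\to\infty$ yields

$$|E(\mathbf p)-E(\mathbf p-\mathbf q)|\le s(\mathbf q). \tag{9}$$

In particular, $\nabla E$ exists almost everywhere and lies in $\mathcal E$.

Third, the commutation relation $\beta_{\mathbf q}H(\mathbf p)=[H(\mathbf p-\mathbf q)+\omega_{\mathbf q}]\beta_{\mathbf q}-g_{\mathbf q}$ gives the pull-through formula

$$\beta_{\mathbf q}R(\mathbf p,z)\chi=R(\mathbf p-\mathbf q,z-\omega_{\mathbf q})\big[\beta_{\mathbf q}\chi+g_{\mathbf q}R(\mathbf p,z)\chi\big]. \tag{10}$$

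By Eq. (9), the shifted resolvent has norm at most $[E(\mathbf p)-z+\delta_{\mathbf q}]^{-1}$. If $[H(\mathbf p)-z]\psi$ is a multiple of $|0\rangle$, iteration gives

$$\beta_{\mathbf q_1}\cdots\beta_{\mathbf q_n}\psi=R\Big(\mathbf p-\sum_j\mathbf q_j,\;z-\sum_j\omega_{\mathbf q_j}\Big)\sum_jg_{\mathbf q_j}\prod_{i\ne j}\beta_{\mathbf q_i}\psi . \tag{11}$$

This includes ground states, with $z=E(\mathbf p)$.

Fourth, $R(\mathbf p,z)$ preserves nonnegativity of the phonon amplitudes. For very negative $z$ this follows from the Born series. It extends to all $z'<E(\mathbf p)$ through $R(z')=\sum_n(z'-z)^nR(z)^{n+1}$. Keeping in Eq. (11) only the vacuum component of the term $j=n$, we find by induction

$$\langle0|\beta_{\mathbf q_1}\cdots\beta_{\mathbf q_n}R(\mathbf p,z)|0\rangle\ge G(\mathbf p,z)\prod_{j=1}^n g_{\mathbf q_j}\,G\Big(\mathbf p-\sum_{i\le j}\mathbf q_i,\;z-\sum_{i\le j}\omega_{\mathbf q_i}\Big). \tag{12}$$

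Thus $R|0\rangle$ is strictly positive on all configurations below the cutoff.

If a ground state $\psi_0$ exists, it may be taken nonnegative, because taking moduli of the amplitudes cannot lower $\langle R\rangle$. By Eq. (11) it has no phonons above the cutoff. Therefore $\langle\psi_0|0\rangle=(E-z)\langle\psi_0|R|0\rangle>0$. A stable polaron thus exists if and only if $Z(\mathbf p)>0$.

## III. Momentum of the Phonon Cloud

We work with the normalized state $\psi\propto R(\mathbf p,z)|0\rangle$, which exists whether or not there is a polaron. Averages refer to this state. Differentiating Eq. (8) gives the Ward identity

$$\nabla_{\mathbf p}G=-\big(\mathbf p-\langle\hat{\mathbf P}\rangle\big)\,\partial_zG . \tag{13}$$

Our aim is to bound $\langle\hat{\mathbf P}\rangle=\int d^3q\,\mathbf q\,n_{\mathbf q}$, where $n_{\mathbf q}=\|\beta_{\mathbf q}\psi\|^2$, uniformly in $z<E(\mathbf p)$.

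Let us begin with long wavelengths. For $r=1,\frac12,\frac14,\dots$, let $N_r$ count the phonons in the shell $r/2<q\le r$. Equation (11) with $n=1$ gives $n_{\mathbf q}\le g_{\mathbf q}^2/\delta_{\mathbf q}^2$, so that $\langle N_r\rangle\lesssim\alpha/r^2$. This is too weak to be summed, because Eq. (9) allows a single phonon to be nearly resonant in any direction.

Two phonons, however, can be nearly resonant only if they are nearly parallel. For $\mathbf k$ and $\mathbf q$ in the shell, choose $\mathbf u\in\mathcal E$ with $\mathbf u\cdot(\mathbf k+\mathbf q)=s(\mathbf k+\mathbf q)$ and apply Eq. (6) to both momenta. This gives

$$\delta_{\mathbf k\mathbf q}\equiv\omega_{\mathbf k}+\omega_{\mathbf q}-s(\mathbf k+\mathbf q)\gtrsim r\big(r^2+|\mathbf w_{\mathbf k}-\mathbf w_{\mathbf q}|^2\big). \tag{14}$$

Equations (9) and (11) imply $\|\beta_{\mathbf k}\beta_{\mathbf q}\psi\|^2\le2(g_{\mathbf k}^2n_{\mathbf q}+g_{\mathbf q}^2n_{\mathbf k})/\delta_{\mathbf k\mathbf q}^2$. Integrating over the shell and using Eq. (7), we obtain

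$$\langle N_r(N_r-1)\rangle\le4\langle N_r\rangle\sup_{\mathbf q}\int_{\rm shell}d^3k\,\frac{g_{\mathbf k}^2}{\delta_{\mathbf k\mathbf q}^2}\lesssim\alpha\langle N_r\rangle . \tag{15}$$

The powers of $r$ cancel: the coupling and the volume supply $\alpha r\cdot r^3$, and the angular average of $\delta_{\mathbf k\mathbf q}^{-2}$ supplies $r^{-4}$. Since $\langle N_r\rangle^2\le\langle N_r^2\rangle$, it follows that $\langle N_r\rangle\le1+C\alpha$ in every shell. Hence

$$\int_{q\le1}d^3q\,q\,n_{\mathbf q}\lesssim\sum_rr\min\Big(1+\alpha,\frac{\alpha}{r^2}\Big)\lesssim\alpha+\sqrt\alpha . \tag{16}$$

We now turn to short wavelengths. Taking absolute values there gives $\alpha\ln\Lambda$, so we must use the cancellation between $\mathbf q$ and $-\mathbf q$. Fix $0<a\le1$, with $a=1$ until Sec. V, and define

$$f_{\mathbf q}=\sqrt{n_{\mathbf q}}+\frac{g_{\mathbf q}}{a+\delta_{\mathbf q}},\qquad\kappa=\alpha+\int_{q\le1}d^3q\,q\,f_{\mathbf q}^2 .$$

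Note that $f_{\mathbf q}\lesssim\sqrt\alpha/q^2$ for $q>1$, and that $f_{\mathbf q}=0$ for $q>\Lambda$. Let $\|\phi\|_*$ be the smallest number such that $\|\phi\|\le\|\phi\|_*$ and $\|\beta_{\mathbf q}\phi\|\le\|\phi\|_*f_{\mathbf q}$ for almost all $\mathbf q$. Equation (10) shows that

$$\|R(\mathbf p',\zeta)\phi\|_*\lesssim\frac{\|\phi\|_*}{E(\mathbf p')-\zeta}\qquad\text{if }E(\mathbf p')-\zeta\gtrsim a . \tag{17}$$

For $L\ge1$, let $\mathcal C_L$ be the set of vectors $\phi=R(\mathbf p',\zeta)\chi$ with

$$p'\le L,\qquad\zeta<E(\mathbf p'),\qquad\|\phi\|_*\le1,\qquad\|\beta_{\mathbf q}\chi\|\le L^2f_{\mathbf q}.$$

Let $B(L)$ be the supremum of $|\langle\phi_1|\hat{\mathbf P}|\phi_2\rangle|$ over $\phi_1,\phi_2\in\mathcal C_L$. It is at most $\int d^3q\,qf_{\mathbf q}^2$, which is finite for finite $\Lambda$. We derive a closed inequality for $B$.

Write $\langle\phi_1|\hat{\mathbf P}|\phi_2\rangle=\int d^3q\,\mathbf q\,\langle\beta_{\mathbf q}\phi_1|\beta_{\mathbf q}\phi_2\rangle$. The region $q\le L$ contributes $\lesssim\kappa+\alpha\ln L$. For $q>L$, put $R^i_{\mathbf q}=R(\mathbf p_i'-\mathbf q,\zeta_i-\omega_{\mathbf q})$, so that

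$$\beta_{\mathbf q}\phi_i=g_{\mathbf q}R^i_{\mathbf q}\phi_i+R^i_{\mathbf q}\beta_{\mathbf q}\chi_i .$$

The two terms have norms $\lesssim\sqrt\alpha/q^2$ and $\lesssim\sqrt\alpha L^2/q^4$. All products containing a $\chi_i$ therefore contribute $\lesssim\alpha L^2\int_L^\infty dq/q^3\lesssim\alpha$. Since $g_{\mathbf q}$ is even, what remains is

$$\tfrac12\int_{q>L}d^3q\,\mathbf q\,g_{\mathbf q}^2\,[F(\mathbf q)-F(-\mathbf q)],\qquad F(\mathbf q)=\langle R^1_{\mathbf q}\phi_1|R^2_{\mathbf q}\phi_2\rangle .$$

We reverse $\mathbf q$ in one factor at a time. The difference is then a sum of two terms. By the resolvent identity each has, up to complex conjugation, the form

$$\langle\phi'|(R^i_{\mathbf q}-R^i_{-\mathbf q})\phi_i\rangle=2\,\langle R^i_{\mathbf q}\phi'|\,\mathbf q\cdot(\mathbf p'_i-\hat{\mathbf P})\,|R^i_{-\mathbf q}\phi_i\rangle ,\qquad\|\phi'\|_*\lesssim q^{-2}.$$

By Eq. (17), both $q^4R^i_{\mathbf q}\phi'$ and $q^2R^i_{-\mathbf q}\phi_i$ belong to $\mathcal C_{2q}$ after division by a constant. Thus $|F(\mathbf q)-F(-\mathbf q)|\lesssim q^{-5}[L+B(2q)]$, and

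$$B(L)\le C_1\Big[\kappa+\alpha\ln L+\alpha\int_L^\infty\frac{dq}{q^2}\,B(2q)\Big]. \tag{18}$$

Let $X<\infty$ be the supremum of $B(L)/(\kappa+\alpha\ln L)$ over $L\ge L_0\equiv1+6C_1\alpha$. Because $\kappa\ge\alpha$, the integral in Eq. (18) is at most $3X(\kappa+\alpha\ln L)/L$. Hence $X\le C_1+X/2$, that is,

$$B(L)\le2C_1(\kappa+\alpha\ln L),\qquad L\ge L_0 . \tag{19}$$

The cutoff has dropped out. Since $\beta_{\mathbf q}|0\rangle=0$, the state $\psi$ lies in $\mathcal C_L$ for $L=L_0+p$. Equations (16) and (19) then give, for all $\mathbf p$ and all $z<E(\mathbf p)$,

$$|\langle\hat{\mathbf P}\rangle|\le K(p)\equiv C\big[\sqrt\alpha+\alpha\ln(2+\alpha+p)\big]. \tag{20}$$

The term $\sqrt\alpha$ will be removed in the next section.

## IV. Čerenkov Transition at Arbitrary Coupling

Suppose that $d=d(\mathbf p)$ exceeds $K=K(p)$. Let $\mathbf e=(\mathbf p-\bar{\mathbf u})/d$ be the outward normal at $\bar{\mathbf u}=\bar{\mathbf u}(\mathbf p)$, so that $\mathbf e\cdot\bar{\mathbf u}=s(\mathbf e)$. We move along $\mathbf p_t=\mathbf p-t\mathbf e$ for $0\le t\le d-K$ and adjust $z_t$, starting from $z$, so that $G$ stays constant. Since $p_t\le p$, Eqs. (13) and (20) give

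$$\dot z_t=-\mathbf e\cdot\big(\mathbf p_t-\langle\hat{\mathbf P}\rangle\big)\le-s(\mathbf e)-(d-K-t).$$

By Eq. (9), $E(\mathbf p_t)$ falls at a rate of at most $s(\mathbf e)$. The curve therefore stays below the spectrum, where $G$ is analytic, and can be continued to $t=d-K$. At that point

$$E(\mathbf p_t)-z_t\ge E(\mathbf p)-z+\tfrac12(d-K)^2 . \tag{21}$$

Applying $G\le1/(E-z)$ at the end point, we arrive at our central result,

$$\boxed{\;G(\mathbf p,z)\le\frac{1}{E(\mathbf p)-z+\frac12[d(\mathbf p)-K(p)]_+^2}\;} \tag{22}$$

where $[x]_+=\max(x,0)$. It is an equality at $\alpha=0$.

For $d>K$ the Green's function is finite at threshold. Hence $Z(\mathbf p)=0$, and *no stable polaron exists*. Moreover, Eqs. (8) and (22) show that the spectral weight within an energy $W$ of the threshold is at most $2W/(d-K)^2$.

Because $K$ grows only logarithmically, the set where $d(\mathbf p)\le K(p)$ is bounded, with $p\lesssim(1+\alpha)^2$ on it. Let $K_*$ be the maximum of $K$ on this set. Then $K_*\lesssim\sqrt\alpha+\alpha\ln(2+\alpha)$, and every stable polaron has $d(\mathbf p)\le K_*$.

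To describe the energy beyond the transition we also need a criterion for stability. Call $\mathbf p$ *subsonic* if, for some $0<\eta<1$,

$$E(\mathbf p-\mathbf k)\ge E(\mathbf p)-(1-\eta)s(\mathbf k)\quad\text{for all }\mathbf k. \tag{23}$$

It suffices to check small $k$. Equation (9) then covers intermediate $k$ with a smaller $\eta$, and $E\ge E(0)$ covers large $k$. We show that a stable polaron exists at every subsonic $\mathbf p$, using an artificial phonon gap as in Refs. [10,15].

Replace $\omega_{\mathbf q}$ by $\omega_{\mathbf q}+\sigma$, keeping $g_{\mathbf q}$ fixed. The energies $E_\sigma$ decrease to $E$ as $\sigma\to0$. Let $\mathbf p_\sigma$ minimize $E_\sigma(\mathbf p')+(1-\eta/2)s(\mathbf p'-\mathbf p)$. Comparison with $\mathbf p'=\mathbf p$ and Eq. (23) give $\frac\eta2s(\mathbf p_\sigma-\mathbf p)\le E_\sigma(\mathbf p)-E(\mathbf p)$. Thus $\mathbf p_\sigma\to\mathbf p$ and $E_\sigma(\mathbf p_\sigma)\to E(\mathbf p)$. By the triangle inequality, $E_\sigma$ satisfies Eq. (23) at $\mathbf p_\sigma$ with $\eta/2$. For any $n\ge1$ phonons, therefore,

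$$H_\sigma\Big(\mathbf p_\sigma-\sum_j\mathbf q_j\Big)+\sum_j(\omega_{\mathbf q_j}+\sigma)-E_\sigma(\mathbf p_\sigma)\ge\sigma+\frac\eta2\sum_j\omega_{\mathbf q_j}. \tag{24}$$

Put $H'=H_\sigma(\mathbf p_\sigma)-E_\sigma(\mathbf p_\sigma)$. The spectral measure of $H'$ in the state $|0\rangle$ extends down to zero, for the following reason. States with a phonon above the cutoff have $H'\ge\sigma$ by Eq. (24). Among the other states, those bounded in modulus by a multiple of $(H'+1)^{-1}|0\rangle$ are dense, by Eq. (12). By positivity, they decay under $e^{-tH'}$ at least as fast as $|0\rangle$ does.

Now let $\phi_t=e^{-t(H'-\lambda)}|0\rangle$, with $\lambda$ chosen so that $\|\phi_T\|=1$. As $T\to\infty$ we have $\lambda\to0$ and $H'\phi_T\to0$. Log-convexity of the norm gives $\|\phi_t\|\le1$ for $t\le T$. Once $\lambda\le\sigma$, Duhamel's formula, the commutation relation behind Eq. (11), and Eq. (24) give by induction on $n$

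$$\|\beta_{\mathbf q_1}\cdots\beta_{\mathbf q_n}\phi_t\|\le\prod_jh_{\mathbf q_j},\qquad h_{\mathbf q}=\frac{2g_{\mathbf q}}{\eta\,\omega_{\mathbf q}},\qquad t\le T. \tag{25}$$

The induction step uses $\sum_jg_{\mathbf q_j}\prod_{i\ne j}h_{\mathbf q_i}=\frac\eta2\big(\sum_j\omega_{\mathbf q_j}\big)\prod_ih_{\mathbf q_i}$.

The amplitudes of $\phi_T$ thus lie between zero and those of the normalizable vector $\Phi=\exp(\int d^3q\,h_{\mathbf q}\beta^\dagger_{\mathbf q})|0\rangle$. Hence $\langle\Phi|\phi_T\rangle\ge\|\phi_T\|^2=1$. Letting $\sigma\to0$, with $T\to\infty$ fast enough, we obtain a nonzero weak limit. Testing against vectors with finitely many phonons of bounded momenta shows that it is a ground state of $H(\mathbf p)$.

For example, the first fact of Sec. II gives $|\nabla E|^2\le2[E(\mathbf p)-E(0)]\le p^2$, as in Ref. [10]. Every momentum with $p<c_\perp$ is therefore stable at every coupling.

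Next, at a subsonic momentum $\mathbf p'$, use $\psi$ as a trial state for $H(\mathbf p'+\mathbf k)$. Since $Z>0$, the energy $\langle H(\mathbf p')\rangle=z+G/\partial_zG$ tends to $E(\mathbf p')$ as $z\uparrow E(\mathbf p')$. If $\mathbf M$ is a limit point of $\langle\hat{\mathbf P}\rangle$, then

$$E(\mathbf p'+\mathbf k)\le E(\mathbf p')+\mathbf u\cdot\mathbf k+\tfrac12k^2,\qquad\mathbf u=\mathbf p'-\mathbf M,\qquad|\mathbf M|\le K_* . \tag{26}$$

By taking subsequences, this extends to limits of subsonic momenta.

For arbitrary $\mathbf p$, any minimizer of $E(\mathbf p')+(1-\eta)s(\mathbf p-\mathbf p')$ is subsonic by the triangle inequality. It is therefore stable and has $d(\mathbf p')\le K_*$. As $\eta\to0$, these minimizers have a limit point $\mathbf p'$ with $E(\mathbf p')+s(\mathbf p-\mathbf p')\le E(\mathbf p)$. Together with Eq. (9), this proves

$$E(\mathbf p)=\min_{d(\mathbf p')\le K_*}\big[E(\mathbf p')+s(\mathbf p-\mathbf p')\big]. \tag{27}$$

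At large momentum, all the excess is thus carried by sound. Without dipoles, $E$ is exactly linear in $p$ for $p\ge c_\perp+K_*$.

The same construction controls the velocity. Let $E$ be differentiable at $\mathbf p$, and take $\mathbf p'$ and $\mathbf u$ as above. If $\mathbf p'=\mathbf p$, Eq. (26) gives $\nabla E(\mathbf p)=\mathbf u$. Otherwise Eq. (9) gives

$$E(\mathbf p'+\mathbf k)\ge E(\mathbf p)-s(\mathbf p-\mathbf p'-\mathbf k),\qquad E(\mathbf p+\mathbf k)\le E(\mathbf p')+s(\mathbf p-\mathbf p'+\mathbf k),$$

with equality at $\mathbf k=0$. Comparing first-order terms, and using Eq. (26), we find $\mathbf u=\mathbf w_{\mathbf p-\mathbf p'}=\nabla E(\mathbf p)$. In both cases

$$\mathbf p=\mathbf u+\mathbf M+\boldsymbol\nu,\qquad\mathbf u=\nabla E(\mathbf p), \tag{28}$$

where $\boldsymbol\nu=\mathbf p-\mathbf p'$ is zero or an outward normal to $\mathcal E$ at $\mathbf u$. Since $\bar{\mathbf u}(\mathbf u+\boldsymbol\nu)=\mathbf u$, it follows that $|\nabla E(\mathbf p)-\bar{\mathbf u}(\mathbf p)|\le K_*$.

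We can now sharpen Eq. (16) for $\alpha\le1$. Equation (11) gives $n_{\mathbf q}\le g_{\mathbf q}^2/\Delta_{\mathbf q}^2$, where for almost every $\mathbf q$

$$\Delta_{\mathbf q}\equiv E(\mathbf p-\mathbf q)+\omega_{\mathbf q}-E(\mathbf p)=\delta_{\mathbf q}+\int_0^1dt\,\big[s(\mathbf q)-\mathbf q\cdot\nabla E(\mathbf p-t\mathbf q)\big].$$

The gradients here lie in $\mathcal E$, within $K_*+q$ of $\bar{\mathbf u}(\mathbf p)$. Put $\theta=|\mathbf w_{\mathbf q}-\bar{\mathbf u}(\mathbf p)|$. For $q\le1$, Eq. (6) gives $\Delta_{\mathbf q}\gtrsim q^3+q[\theta-K_*-q]_+^2$, so that

$$\Delta_{\mathbf q}\gtrsim q(q^2+\theta^2)\qquad\text{if }\theta\ge2K_*\text{ or }q\ge K_* . \tag{29}$$

The remaining directions fill a solid angle $\lesssim K_*^2$. With Eqs. (7) and (15), we get

$$\langle N_r\rangle\lesssim\min\big(1,\;\alpha+\alpha K_*^2/r^2\big). \tag{30}$$

The left side of Eq. (16) is then $\lesssim\alpha+\sqrt\alpha\,K_*\lesssim\alpha$. Repeating the argument with this input, we conclude that Eqs. (20)–(30) hold with

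$$K(p)=C\alpha\ln(2+\alpha+p),\qquad K_*\lesssim\alpha\ln(2+\alpha). \tag{31}$$

For $\alpha\ge1$ this is already contained in Eq. (20), so Eqs. (22), (27) and (31) hold at every coupling.

The power of $\alpha$ in Eq. (31) cannot be lowered. Fix $\mathbf u\neq0$ in the interior of $\mathcal E$. By Eq. (27), $E(\mathbf p)-\mathbf u\cdot\mathbf p$ attains its minimum at some $\mathbf p_{\mathbf u}$, which is subsonic and has $\nabla E=\mathbf u$. Every velocity inside $\mathcal E$ is thus realized by a stable polaron.

To bound this minimum, take a Gaussian impurity packet of width $\ell$ and mean momentum $\mathbf u$, times the optimal coherent phonon state. This gives

$$E(\mathbf p_{\mathbf u})-\mathbf u\cdot\mathbf p_{\mathbf u}\le\frac3{8\ell^2}-\int d^3q\,\frac{g_{\mathbf q}^2e^{-q^2\ell^2}}{\omega_{\mathbf q}-\mathbf u\cdot\mathbf q}.$$

Use $E\ge-\int d^3q\,g_{\mathbf q}^2/\omega_{\mathbf q}$ and choose $\ell^4=1/\alpha$. At fixed $\Lambda$ and large $\alpha$,

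$$\mathbf u\cdot\mathbf p_{\mathbf u}\ge\int d^3q\,\frac{g_{\mathbf q}^2\,(\mathbf u\cdot\mathbf q)^2}{\omega_{\mathbf q}[\omega_{\mathbf q}^2-(\mathbf u\cdot\mathbf q)^2]}-O(\sqrt\alpha).$$

The integral is a positive multiple of $\alpha$, so at fixed cutoff stable polarons do reach momenta of order $\alpha$.

## V. Critical Momentum in the Weak Coupling Limit

Let $\alpha$ be small, and let $\mathbf u_0\in\partial\mathcal E$ have outward unit normal $\mathbf e$. Define

$$\boldsymbol\Pi(\mathbf u_0)=\int d^3q\,\frac{\mathbf q\,g_{\mathbf q}^2}{D_{\mathbf q}^2},\qquad D_{\mathbf q}=\omega_{\mathbf q}-\mathbf u_0\cdot\mathbf q+\tfrac12q^2 . \tag{32}$$

This is the cloud momentum of mean-field theory [8,13], evaluated at a sonic velocity. Equations (6) and (7) at small $q$, and symmetrization at large $q$, show that $|\boldsymbol\Pi|\lesssim\alpha$ and that $\boldsymbol\Pi$ converges as $\Lambda\to\infty$. Reflecting one component of $\mathbf q$ at a time shows that $\mathbf e\cdot\boldsymbol\Pi>0$.

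The energy denominators vanish at threshold, so the accuracy of this expression needs a proof. We show that

$$\langle\hat{\mathbf P}\rangle=\boldsymbol\Pi(\mathbf u_0)+O(\alpha^{3/2})\qquad\text{if }|\mathbf p-\mathbf u_0|\lesssim\alpha\text{ and }G(\mathbf p,z)\ge1/\alpha . \tag{33}$$

By Eqs. (30) and (31), phonons with $q<\sqrt\alpha$ contribute $O(\alpha^{3/2})$ to the left side. By Eqs. (6) and (7), the same is true of their contribution to $\boldsymbol\Pi$.

For $q\ge\sqrt\alpha$, Eqs. (4), (6) and (29) give $\Delta_{\mathbf q},D_{\mathbf q}\gtrsim\rho_{\mathbf q}$, where $\rho_{\mathbf q}=q(q^2+|\mathbf w_{\mathbf q}-\mathbf u_0|^2)$ for $q\le1$ and $\rho_{\mathbf q}=q^2$ for $q>1$. Write $R_{\mathbf q}=R(\mathbf p-\mathbf q,z-\omega_{\mathbf q})$, so that $n_{\mathbf q}=g_{\mathbf q}^2\|R_{\mathbf q}\psi\|^2$ and

$$R_{\mathbf q}^{-1}=H(\mathbf p)-z+D_{\mathbf q}+\mathbf q\cdot(\hat{\mathbf P}+\mathbf u_0-\mathbf p).$$

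Also $[H(\mathbf p)-z]\psi=b|0\rangle$ with $0<b\le1/G\le\alpha$. Setting $\phi_{\mathbf q}=R_{\mathbf q}(R_{\mathbf q}+D_{\mathbf q}^{-1})\psi$, we obtain the identity

$$\|R_{\mathbf q}\psi\|^2-\frac1{D_{\mathbf q}^2}=-\frac{b\langle\phi_{\mathbf q}|0\rangle+\mathbf q\cdot\langle\phi_{\mathbf q}|\hat{\mathbf P}+\mathbf u_0-\mathbf p|\psi\rangle}{D_{\mathbf q}} . \tag{34}$$

For each fixed $\mathbf q$, apply Sec. III with $a=\min(q^3,1)$. Then

$$\kappa\lesssim\alpha+\alpha\int_0^1\frac{k^4\,dk}{(a+k^3)^2}\lesssim\alpha\Big(1+\frac1q\Big).$$

By Eq. (17), $\rho_{\mathbf q}^2\phi_{\mathbf q}/C$ lies in $\mathcal C_L$ for $L=L_0+p+q$. Equation (19) and $D_{\mathbf q}\ge q^2/2$ now give

$$\Big|\,\|R_{\mathbf q}\psi\|^2-\frac1{D_{\mathbf q}^2}\Big|\lesssim\frac{\alpha\,[1+q\ln(2+q)]}{q^2\rho_{\mathbf q}^2}. \tag{35}$$

We multiply by $qg_{\mathbf q}^2$ and integrate. The region $q>1$ gives $O(\alpha^2)$. By Eq. (7), the rest gives $\lesssim\alpha^2\int_{\sqrt\alpha}^1dq/q^2\le\alpha^{3/2}$. This proves Eq. (33).

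Now write $\mathbf p=\mathbf u_0+t\mathbf e$, where $\mathbf u_0$ is a nearest point of $\partial\mathcal E$ and $t$ is the signed distance. We claim that

$$\begin{aligned}&\text{a stable polaron exists if}&&t<\mathbf e\cdot\boldsymbol\Pi(\mathbf u_0)-C\alpha^{3/2},\\&\text{no stable polaron exists if}&&t>\mathbf e\cdot\boldsymbol\Pi(\mathbf u_0)+C\alpha^{3/2}.\end{aligned} \tag{36}$$

The case $t>K_*$ was settled in Sec. IV. For $t<-K_*$, the bound $|\nabla E-\bar{\mathbf u}|\le K_*$ shows that $\mathbf p$ is subsonic. We may therefore assume $|t|\lesssim\alpha$.

For the second claim, suppose $G(\mathbf p,z)\ge1/\alpha$. This remains true along the curve of constant $G$ used for Eq. (22). By Eq. (33), we may replace $K$ on that curve by $K'=\mathbf e\cdot\boldsymbol\Pi+C\alpha^{3/2}$. Hence $G\le\max[1/\alpha,\,2/(t-K')^2]$ for all $z<E(\mathbf p)$, and $Z=0$.

For the first claim, apply Eq. (28) at any point of differentiability within $\alpha^{3/2}$ of $\mathbf p$. Both $\mathbf u$ and $\mathbf p'=\mathbf u+\mathbf M$ lie within $O(\alpha)$ of $\mathbf u_0$, so $\mathbf e\cdot\boldsymbol\nu\ge0$. The vector $\mathbf M$ is a limit of cloud momenta with $G\to\infty$, so Eq. (33) applies to it. For $C$ large enough, Eq. (28) then gives $\mathbf e\cdot(\mathbf u-\mathbf u_0)\le-\alpha^{3/2}$. Over distances $O(\alpha)$, the surface $\partial\mathcal E$ departs from its tangent plane by only $O(\alpha^2)$. All these gradients are thus uniformly inside $\mathcal E$, and $\mathbf p$ is subsonic.

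For equal masses and $\Lambda\to\infty$, Eq. (32) simplifies. Put $\hat{\mathbf q}=\mathbf q/q$, $x=\mathbf u_0\cdot\hat{\mathbf q}/s(\hat{\mathbf q})$ and $q=2s(\hat{\mathbf q})\sinh\tau$. Then $g_{\mathbf q}^2=\alpha\tanh\tau/8\pi^2$ and $D_{\mathbf q}=s(\mathbf q)(e^\tau-x)$. Keeping the part odd in $x$ and substituting $y=e^{-\tau}$, we find

$$\boldsymbol\Pi(\mathbf u_0)=\frac\alpha{4\pi^2}\int d\Omega_{\mathbf q}\;\hat{\mathbf q}\,x\int_0^1dy\,\Big(\frac{1-y^2}{1-x^2y^2}\Big)^2 . \tag{37}$$

Without dipoles, expansion in $x^2y^2$ gives

$$|\boldsymbol\Pi|=\frac{\alpha}{\pi}\sum_{n=3,5,\dots}\frac{4(n-1)}{n^2(n^2-4)}=\frac\alpha\pi\Big(\frac{\pi^2}8-1\Big).$$

In physical units, with $v_B$ the speed of sound, the critical momentum is

$$p_c=m_Fv_B\Big[1+\Big(\frac\pi4-\frac2\pi\Big)\alpha+O(\alpha^{3/2})\Big]. \tag{38}$$

As a check, linearizing Eq. (32) in the velocity reproduces the first-order effective masses of Ref. [5]. In the present case it gives $m^*/m_F=1+16\alpha/45\pi$. The coefficient $16/45\pi\approx0.113$ is smaller than $\pi/4-2/\pi\approx0.149$, so $p_c$ differs from $m^*v_B$ already at first order.

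Equation (36) also decides between the two thresholds of Ref. [5]. The on-shell threshold $t=0$ is correct up to the first-order shift $\mathbf e\cdot\boldsymbol\Pi$. In the Fermi liquid scheme the pole is lowered by the binding energy $|E_0|$ while the continuum edge is not, so the two meet only when $t^2/2$ is of order $|E_0|$. This much larger shift is an artifact of the approximation.

## VI. Removal of the Cutoff

For $\varepsilon_{dd}=0$ there are $\mathbf p$-independent constants $\Sigma_\Lambda$ such that $H_\Lambda(\mathbf p)-\Sigma_\Lambda$ converges in the norm resolvent sense as $\Lambda\to\infty$. The bottoms of the spectra converge as well (Ref. [17], and Proposition 1.1 and Lemma 3.2 of Ref. [10]). For $\varepsilon_{dd}>0$ we do not construct the limiting operator, but the following argument applies to any limit with these two properties.

Our bounds on $G$, and Eqs. (9) and (27), pass to the limit because their constants do not depend on $\Lambda$. So do positivity and Eq. (12). A ground state of the limiting Hamiltonian would therefore have $Z>0$, which Eq. (22) excludes for $d(\mathbf p)>K_*$.

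The stability criterion also survives. Let $\mathbf p$ be subsonic for the limiting energy, and let $\mathbf p_\Lambda$ minimize $E_\Lambda(\mathbf p')+(1-\eta/2)s(\mathbf p'-\mathbf p)$. Gross's inequality keeps $\mathbf p_\Lambda$ bounded. By Eq. (9) the energies converge locally uniformly, so $\mathbf p_\Lambda\to\mathbf p$.

Each $\mathbf p_\Lambda$ is subsonic. By Eq. (11), its nonnegative normalized ground state obeys Eq. (25). Since $h_{\mathbf q}$ is square integrable without a cutoff, these states have a nonzero weak limit.

Finally, the inequality $H(\mathbf p\pm\mathbf k)\ge E(\mathbf p)-s(\mathbf k)$ at $k=1$ bounds each component of $\pm(\mathbf p-\hat{\mathbf P})$ by $H(\mathbf p)-E(\mathbf p)+C$. The resolvents are thus norm continuous in $\mathbf p$, uniformly in $\Lambda$, and the weak limit is a ground state at $\mathbf p$. The gradient bounds used for Eq. (36) are also uniform in $\Lambda$, so Eqs. (36) and (38) hold in the limit.

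In particular, let $p_c$ be the supremum of the stable momenta of the renormalized nondipolar model, whose speed of sound is $c=1/2m$. At every coupling,

$$c\le p_c\le c+C\alpha\ln(2+\alpha). \tag{39}$$

The lower bound is the theorem of Ref. [10]. The upper bound establishes the finiteness asked for in Remark 1.3 of that paper.

## VII. Conclusion

We have shown that a Fröhlich polaron in a dipolar condensate undergoes a Čerenkov transition at every coupling strength. Stable polarons realize every velocity inside the Landau ellipsoid, but their momenta stay within $C\alpha\ln(2+\alpha)$ of it. Farther out the residue vanishes, the excess momentum is carried by sound, and the spectral weight near threshold obeys a bound that can be compared with momentum resolved rf spectroscopy. At weak coupling we have located the critical surface to first order in $\alpha$, with a controlled error.

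Several questions remain open. We have not proved that stability is lost only once along each direction, which is the second question of Ref. [10]. At weak coupling, Eq. (36) confines any reentrance to a layer of width $O(\alpha^{3/2})$. We have not evaluated the constants $C$, and they are not uniform as $\varepsilon_{dd}\to1$. Our results concern the Fröhlich Hamiltonian, so the two-phonon vertices that matter near a Feshbach resonance [1] would require a separate analysis.
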